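\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{On Transience, Exponential Ergodicity and Large Deviations for Stochastic Damping Hamiltonian Systems with Switching Superquadratic Potentials}
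\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work asks when random switching among superquadratic potentials destroys the ergodicity of a stochastic damping Hamiltonian system. We prove that the system escapes to infinity exponentially fast if the relative entropy produced by switching at infinite energy exceeds the contraction of phase volume by damping. The criterion holds in every dimension, allows state-dependent rates, and assumes nothing about the ergodic properties of the Hamiltonian flows. For Markovian switching among polynomials with positive definite leading forms it yields three regimes. If the leading forms coincide, the system is exponentially ergodic and satisfies the Donsker--Varadhan large deviations principle. If they have the same degree but no common trajectory, which is the generic case, it is transient for weak damping and exponentially ergodic for strong damping, and the large deviations principle always fails. If the degrees differ, it is transient however strong the damping and however slow the switching. We also give a necessary and sufficient condition for exponential ergodicity in dimension one, and the exact critical damping for central potentials in every dimension.

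\medskip
\noindent{\bf MR Subject Classification.} 60J60, 60J27, 60F10, 37H15.
\end{abstract}

\section{Introduction}

Let a particle in $\R^d$ have position $X(t)$ and velocity $Y(t)$, and let the forces on it depend on a regime $\La(t)\in\bS=\{1,\dots,m\}$:
\begin{equation}\label{XY}
\begin{cases}
dX(t)=Y(t)\,dt,\\
dY(t)=-\bigl[c_{\La(t)}Y(t)+\nabla V_{\La(t)}(X(t))\bigr]dt+\sigma_{\La(t)}\,dB(t).
\end{cases}
\end{equation}
Here $B$ is a standard Brownian motion, and $V_k$, $c_k$, $\sigma_k$ are the potential, the damping matrix and the noise matrix of regime $k$. With $Z=(X,Y)$, the regime changes according to
\begin{equation}\label{La}
\bP\{\La(t+h)=l\mid \La(t)=k,\ Z(t)=z\}=q_{kl}(z)h+o(h),\qquad l\ne k.
\end{equation}

For a single regime, Wu \cite{Wu} proved exponential ergodicity and the Donsker--Varadhan large deviations principle (LDP) under growth conditions on the force; see also \cite{MSH,Talay}. Xi, Zhu and Wu \cite{XZW} studied the switching model. They proved well-posedness and the strong Feller property, and reduced exponential ergodicity and the LDP to finding suitable Lyapunov functions. Their general criterion in terms of the coefficients \cite[Theorem 6.5]{XZW} requires the potentials to be multiples of one function at infinity, together with a smallness condition on the switching. The recent paper \cite{XZZ} treats Hamiltonian type systems with jumps. These are sufficient conditions. They leave open which families of stable oscillators remain stable under switching, and when the LDP is true.

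Each regime dissipates its own energy, but a switch from $k$ to $l$ does the work $V_l(X)-V_k(X)$. For linear equations, random coefficients are known to cause instability and heavy tails \cite{BGM,BLMZ,BFP,dSY}. The general theory of regime-switching diffusions \cite{CH,MY,Shao,YZ} mostly compares the regimes through one Lyapunov function or metric. Superquadratic potentials raise a different difficulty. At high energy the particle oscillates many times between two switches, so the work done depends on the long-time statistics of a nonlinear Hamiltonian flow. For $d\ge2$ these statistics are in general unknown.

Our main result, Theorem \ref{thm-trans}, avoids the need to know them. Let $\mu_k$ be a possible distribution of the direction of $Z$ at infinity in regime $k$, and let $\bar q_{kl}$ be the limiting rates. We show that the system is transient if
\begin{equation}\label{intro}
\sum_{k\ne l}\int \bar q_{kl}\log\frac{d\mu_k}{d\mu_l}\,d\mu_k>\sum_k\int\tr c_k\,d\mu_k
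\end{equation}
for all such distributions. The left side is an entropy production, and the right side is the rate at which damping contracts volume. Theorem \ref{thm-erg} is a companion criterion for exponential ergodicity.

To describe the consequences, let the $V_k$ be polynomials with positive definite leading forms and largest degree greater than two. Let the rates be constant and irreducible, and let $c_k=\gamma I$. Theorem \ref{thm-class} gives the following classification.
\begin{itemize}
\item[(a)] If the leading forms coincide, the system is exponentially ergodic and satisfies the LDP for every $\gamma>0$.
\item[(b)] Suppose the degrees are equal and the Newton equations of the leading forms have no common nonzero solution. Then the system is transient for small $\gamma$ and exponentially ergodic for large $\gamma$. The LDP fails for every $\gamma$.
\item[(c)] If the degrees differ, the system is transient for every $\gamma$.
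\end{itemize}
For instance, no amount of linear damping confines a particle switched between the wells $x^2$ and $x^4$. For the proportional potentials considered in \cite{XZW}, with superquadratic homogeneous leading term and switching that persists at infinity, the LDP holds exactly when the factors are equal (Corollary \ref{cor-iff}). For $d=1$, the reverse of \eqref{intro} is necessary and sufficient for exponential ergodicity (Theorem \ref{thm-1d}). For central potentials we find the critical damping in every dimension (Theorem \ref{thm-radial}).

Several ideas come from earlier work. The principle that the absence of a common invariant measure forces exponential growth is due to Furstenberg \cite{Fur} for random matrices. Entropy versions for derivative cocycles appear in \cite{Bax,BBP}. Here we apply it to the nonlinear flows themselves, at infinity. The link between entropy growth and exponential Fermi acceleration was derived in \cite{GRT,PT} from stochastic models of slowly driven systems. Our key estimate \eqref{key} is a change of variables of the kind behind Jarzynski's identity \cite{Jar}. High-energy correctors are used as in \cite{HM}, and the passage from invariant measures to Lyapunov functions is familiar from persistence theory \cite{Ben}.

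The results have limits. We take finitely many regimes and constant matrices $c_k,\sigma_k$; see, however, Remark \ref{rem-count}. For general potentials in dimension $d\ge2$ our two criteria leave an interval of damping values undecided. We also do not classify distinct leading forms that share a trajectory.

We write $E=\R^{2d}\times\bS$, and $de$ for the product of Lebesgue and counting measure on $E$. For a function $f$ on $E$ we put $f_k=f(\cdot,k)$. The law of the process started at $e$ is $\bP_e$, and $P_t$ is its transition function. Sums over $l$ in the $k$th equation run over $l\ne k$. The symbol $o(1)$ refers to $|z|\to\infty$, and $C$ denotes a constant that may change.

\section{Preliminary results}

The generator of \eqref{XY}--\eqref{La} is
\[
(\A f)_k=\LL_kf_k+\sum_lq_{kl}(f_l-f_k),\qquad
\LL_k=y\cdot\nabla_x-(c_ky+\nabla V_k)\cdot\nabla_y+\tfrac12\tr(\sigma_k^2\nabla_y^2).
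\]
Fix $p>2$ and put $\delta_r(x,y)=(rx,r^{p/2}y)$. A function $f$ on $\R^{2d}\setminus\{0\}$ has \emph{degree} $s$ if $f\circ\delta_r=r^sf$ for all $r>0$. Let $\Sigma$ be the unit sphere of $\R^{2d}$. Functions on $\Sigma$ are identified with functions of degree zero. Let $\rho$ be the function of degree one that equals $1$ on $\Sigma$. It is smooth away from the origin, and $|x|\le\rho$, $|y|\le\rho^{p/2}$. The set $\{\rho\le R\}$ has volume $CR^D$, where $D=d(1+p/2)$.

The following assumption is in force throughout.

\begin{Assumption}\label{ass}
\begin{itemize}
\item[(i)] Each $V_k\in C^2(\R^d)$ is bounded below. There is a function $U_k\in C^2(\R^d)$, positively homogeneous of degree $p$, such that $\nabla V_k-\nabla U_k=o(|x|^{p-1})$ as $|x|\to\infty$.
\item[(ii)] The matrices $c_k+c_k^T$ and $\sigma_k=\sigma_k^T$ are positive definite.
\item[(iii)] The rates $q_{kl}\ge0$ are bounded and measurable, and $q_{kl}=\bar q_{kl}+o(1)$ with $\bar q_{kl}$ continuous of degree zero.
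\item[(iv)] The pairs $(k,l)$ for which $\{q_{kl}>0\}$ has positive Lebesgue measure form a strongly connected graph on $\bS$.
\end{itemize}
\end{Assumption}

We call $U_k$ \emph{coercive} if $U_k(x)>0$ for $x\ne0$. For polynomials, $p$ is the largest degree, and $U_k=0$ if $V_k$ has smaller degree.

For $\Psi\ge1$, the system is \emph{$\Psi$-exponentially ergodic} if it has an invariant probability measure $\pi$ and there are $\theta>0$ and finite constants $C_e$ with
\[
\sup_{|f|\le\Psi}|P_tf(e)-\pi(f)|\le C_e\,e^{-\theta t},\qquad t\ge0 .
\]
When $\Psi=1$ we omit it. The system is \emph{transient} if $|Z(t)|\to\infty$ a.s.\ for every initial state. By the \emph{LDP} we mean the large deviations principle for
\[
L_t=\frac1t\int_0^t\delta_{(Z(s),\La(s))}\,ds
\]
in the weak topology, with a rate function whose sublevel sets are compact.

We use the following results of \cite[Theorems 4.3, 5.5, 6.2 and 6.3, Remark 5.7, Proposition 6.7]{XZW}. The last one rests on \cite{Wu}.

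\begin{Lemma}\label{lem-XZW}
The process $(Z,\La)$ is well defined, non-explosive, strong Markov and strong Feller. For $t>0$ the measures $P_t(e,\cdot)$ are equivalent to $de$. Let $\Psi\ge1$ be of class $C^2$ and tend to infinity at infinity.
\begin{itemize}
\item[(i)] If $\A\Psi\le-\kappa\Psi+C$ with $\kappa>0$, the system is $\Psi$-exponentially ergodic.
\item[(ii)] If $\A\Psi/\Psi\to-\infty$ at infinity, the LDP holds, locally uniformly in the initial state.
\end{itemize}
\end{Lemma}

At high energy the motion in regime $k$ is dominated by the vector field
\[
\cX_k=y\cdot\nabla_x-\nabla U_k\cdot\nabla_y,\qquad\text{with first integral}\quad h_k=\tfrac12|y|^2+U_k .
\]
Let $\mathcal T$ be the space of $C^1$ functions of degree $1-p/2$. If $\psi\in\mathcal T$, then $\cX_k\psi$ has degree zero. The smooth members of $\mathcal T$ are dense for $C^1$ convergence near $\Sigma$. When a smooth $\psi\in\mathcal T$ is used as a function on $\R^{2d}$, we modify it on a bounded set so that it is smooth and $|\psi|\le1/2$. Since $\nabla_y\psi=O(\rho^{1-p})$ and $\nabla V_k-\nabla U_k=o(\rho^{p-1})$, we have
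\begin{equation}\label{corr}
\psi=o(1),\qquad \LL_k\psi=\cX_k\psi+o(1).
\end{equation}

\begin{Definition}
A finite measure $\nu$ on $\Sigma$ is \emph{$k$-invariant} if $\int\cX_k\psi\,d\nu=0$ for all $\psi\in\mathcal T$. We denote by $\cM$ the set of probability measures $\mu=(\mu_k)$ on $\Sigma\times\bS$ such that each $\mu_k$ is $k$-invariant and
\begin{equation}\label{bal}
\sum_l\int\bar q_{kl}\,d\mu_k=\sum_l\int\bar q_{lk}\,d\mu_l,\qquad k\in\bS .
\end{equation}
\end{Definition}

The set $\cM$ is weakly compact. It consists of the probability measures that annihilate the linear space $\mathcal N$ of functions
\begin{equation}\label{null}
n(z,k)=\cX_k\psi_k(z)+\sum_l\bar q_{kl}(z)(\phi_l-\phi_k),\qquad \psi_k\in\mathcal T\text{ smooth},\quad \phi_k\in\R .
\end{equation}

\begin{Lemma}\label{lem-inv}
Let $\nu$ be a probability measure on $\Sigma$.
\begin{itemize}
\item[(i)] Let $U_k$ be coercive. Then $\nu$ is $k$-invariant if and only if its projection along dilations onto $\{h_k=1\}$ is invariant under the flow of $\cX_k$. In that case $\nu\{y=0\}=0$ and
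\begin{equation}\label{virial}
\int\frac{|y|^2}{h_k}\,d\nu=\frac{2p}{p+2},\qquad \int\frac{U_k}{h_k}\,d\nu=\frac2{p+2}.
\end{equation}
\item[(ii)] If $U_k=0$ and $\nu$ is $k$-invariant, then $\nu\{y=0\}=1$.
\item[(iii)] If $\nu$ is both $k$-invariant and $l$-invariant, then $\nabla U_k=\nabla U_l$ $\nu$-a.e.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The compact hypersurface $\{h_k=1\}$ meets each dilation orbit once and transversally. Every $C^1$ function on it therefore extends to a member of $\mathcal T$. Since $\cX_k\psi$ has degree zero, the equivalence follows. On this hypersurface $\dot y=-\nabla U_k(x)\ne0$ wherever $y=0$. So each orbit spends zero time in $\{y=0\}$, and this set is null by Fubini's theorem. Finally $x\cdot y/h_k\in\mathcal T$ and $\cX_k(x\cdot y/h_k)=(|y|^2-pU_k)/h_k$, which gives \eqref{virial}.

(ii) Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
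\[
\vartheta_j=\vartheta\Bigl(\frac1j\log\frac{\rho^{p/2}}{|y|}\Bigr),\qquad \psi_j=\frac{x\cdot y}{|y|^2}\,\vartheta_j\in\mathcal T .
\]
Since $|x||\nabla_x\rho|\le C\rho$, we have $y\cdot\nabla_x\psi_j=\vartheta_j+O(1/j)$ uniformly. Integrating and letting $j\to\infty$ gives $\nu\{y\ne0\}=0$.

(iii) Let $F=\nabla U_l-\nabla U_k$, so that $\cX_k-\cX_l=F\cdot\nabla_y$. Now take
\[
\vartheta_j=\vartheta\Bigl(\frac1j\log\frac{\rho^{p-1}}{|F|}\Bigr),\qquad \psi_j=\frac{F\cdot y}{|F|^2}\,\vartheta_j\in\mathcal T .
\]
Since $|y||\nabla_y\rho|\le C\rho$, we have $F\cdot\nabla_y\psi_j=\vartheta_j+O(1/j)$. Hence $\nu\{F\ne0\}=0$.
\end{proof}

\begin{Lemma}\label{lem-sep}
Let $\Gamma\subset\Sigma\times\bS$ be compact. Let $\mathcal G\subset C(\Gamma)$ be nonempty and such that every convex combination of its members dominates a member. Suppose that for each $\mu\in\cM$ carried by $\Gamma$ there is $g\in\mathcal G$ with $\int g\,d\mu<0$. Then there are $g\in\mathcal G$ and $n\in\mathcal N$ with $g+n<0$ on $\Gamma$.
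\end{Lemma}

\begin{proof}
Otherwise the convex set $\{g+n+f:g\in\mathcal G,\ n\in\mathcal N,\ f\ge0\}\subset C(\Gamma)$ misses the open cone of negative functions. By the Hahn--Banach theorem there is a probability measure $\mu$ on $\Gamma$ with $\int(g+n)\,d\mu\ge0$ for all $g$ and $n$. As $\mathcal N$ is linear, $\mu\in\cM$. This contradicts the hypothesis.
\end{proof}

For a closed ball $K\subset\R^{2d}$ let $O_t=\int_0^t\one_K(Z(s))\,ds$.

\begin{Lemma}\label{lem-01}
If $\bP_e(O_\infty<\infty)>0$ for some $K$ and some $e$, the system is transient.
\end{Lemma}

\begin{proof}
Let $u(e)=\E_e[1-\exp(-\int_1^\infty\one_K(Z(s))\,ds)]$. By Lemma \ref{lem-XZW}, $u$ is continuous and strictly positive. The bounded supermartingale
\[
u(Z(t),\La(t))=\E\Bigl[1-\exp\Bigl(-\int_{t+1}^\infty\one_K(Z(s))\,ds\Bigr)\Bigm|\mathcal F_t\Bigr]
\]
converges a.s.\ to $\one_{\{O_\infty=\infty\}}$. Hence $|Z(t)|\to\infty$ a.s.\ on $\{O_\infty<\infty\}$.

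Thus $v(e)=\bP_e(|Z(t)|\to\infty)$ is not identically zero. Since $v=P_1v$, it is continuous and strictly positive. By L\'evy's zero--one law, $v(Z(t),\La(t))\to0$ a.s.\ on the event that $|Z(t)|\not\to\infty$. On that event the process visits a compact set at arbitrarily large times. So the event is null.
\end{proof}

\section{Exponential ergodicity}

In this section all $U_k$ are coercive. Put $H_k=\frac12|y|^2+V_k-\inf V_k+1$, so that $H_k/h_k\to1$ at infinity. For $s\in\R$, constants $\eta_k>0$ and smooth $\psi_k\in\mathcal T$, consider
\begin{equation}\label{Psi}
\Psi_k=\eta_kH_k^s(1+\psi_k).
\end{equation}
We have $\LL_kH_k=-y\cdot c_ky+\frac12\tr\sigma_k^2$ and $|\nabla_yH_k|/H_k=o(1)$. Together with \eqref{corr} this gives
\begin{equation}\label{APsi}
\frac{(\A\Psi)_k}{\Psi_k}=\cX_k\psi_k-s\,\frac{y\cdot c_ky}{h_k}+\sum_l\bar q_{kl}\Bigl[\frac{\eta_l}{\eta_k}\Bigl(\frac{h_l}{h_k}\Bigr)^s-1\Bigr]+o(1).
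\end{equation}
In particular $|\A\Psi|\le C\Psi$ on $E$. Define
\[
g_0(z,k)=\sum_l\bar q_{kl}\log\frac{h_l}{h_k}-\frac{y\cdot c_ky}{h_k},\qquad \lambda(\mu)=\int g_0\,d\mu .
\]
Given $n$ as in \eqref{null} and a small $s>0$, put $\Psi^{\pm s}_k=e^{s\phi_k}H_k^{\pm s}(1+s\psi_k)$. Then \eqref{APsi} becomes
\begin{equation}\label{small}
\frac{\A\Psi^{\pm s}}{\Psi^{\pm s}}=s(\pm g_0+n)+O(s^2)+o(1),
\end{equation}
where $O(s^2)$ is uniform in $z$, and $o(1)$ is for fixed $s$.

\begin{Theorem}\label{thm-erg}
Suppose that all $U_k$ are coercive and that $\lambda(\mu)<0$ for every $\mu\in\cM$. Then the system is $H^s$-exponentially ergodic for some $s>0$.
\end{Theorem}

\begin{proof}
Lemma \ref{lem-sep} with $\mathcal G=\{g_0\}$ gives $n$ with $g_0+n<0$ on $\Sigma\times\bS$. By \eqref{small}, for small $s$ there is $\kappa>0$ with $\A\Psi^{+s}\le-\kappa\Psi^{+s}+C$. Apply Lemma \ref{lem-XZW}(i) to a multiple of $\Psi^{+s}$.
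\end{proof}

The same computation can decide which moments are finite. For $k$-invariant probability measures $\nu_k$, let $M(s)$ be the matrix with entries
\[
M_{kl}(s)=\int\bar q_{kl}\Bigl(\frac{h_l}{h_k}\Bigr)^sd\nu_k\quad(l\ne k),\qquad
M_{kk}(s)=-\int\Bigl(\sum_l\bar q_{kl}+s\,\frac{y\cdot c_ky}{h_k}\Bigr)d\nu_k .
\]

\begin{Proposition}\label{prop-mom}
Let all $U_k$ be coercive and let $s>0$. Suppose that $M(s)$ is irreducible and does not depend on the choice of the $\nu_k$. Let $\chi(s)$ be its Perron eigenvalue. If $\chi(s)<0$, the system is $H^s$-exponentially ergodic. If $\chi(s)>0$, no invariant probability measure integrates $H^s$.
\end{Proposition}

\begin{proof}
Take for $\eta$ a positive right eigenvector. The right side of \eqref{APsi}, without $o(1)$, then has mean $\chi(s)$ under every $k$-invariant probability measure. Apply Lemma \ref{lem-sep} to each regime separately, with no switching. It gives $\psi_k$ for which this expression has the strict sign of $\chi(s)$ on all of $\Sigma$. If $\chi(s)<0$, Lemma \ref{lem-XZW}(i) applies.

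If $\chi(s)>0$, then $\A\Psi\ge\kappa(\Psi-A)$ for some $\kappa,A>0$. The bound $\A H^{2s}\le CH^{2s}$ gives the uniform integrability needed in Dynkin's formula. Hence $P_t\Psi\ge e^{\kappa t}(\Psi-A)$. An invariant probability measure $\pi$ is equivalent to $de$, so
\[
\pi(\Psi)\ge e^{\kappa t}A\,\pi(\Psi\ge2A)\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{Transience}

No coercivity is assumed in this section. For $\mu\in\cM$ define the volume contraction $\mathcal C(\mu)=\sum_k\mu_k(\Sigma)\tr c_k$ and the entropy production
\begin{equation}\label{ent}
\cH(\mu)=\sum_{k\ne l}\int\bar q_{kl}\log\frac{d\mu_k}{d\mu_l}\,d\mu_k
=\sum_{k\ne l}\sup_{a\in C(\Sigma)}\Bigl\{\int\bar q_{kl}(1+a)\,d\mu_k-\int\bar q_{kl}e^a\,d\mu_l\Bigr\}.
\end{equation}
A term is $+\infty$ unless $\bar q_{kl}\mu_k\ll\mu_l$. The second expression is the usual variational formula for the relative entropy of two finite measures. It shows that $\cH$ is lower semicontinuous and bounded below.

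\begin{Theorem}\label{thm-trans}
Let $\Delta_*=\inf_{\mu\in\cM}[\cH(\mu)-\mathcal C(\mu)]$. If $\Delta_*\in(0,\infty]$, the system is transient. Moreover, for every initial state,
\begin{equation}\label{growth}
\liminf_{j\to\infty,\ j\in\mathbb N}\ \frac1j\log\rho(Z(j))\ge\frac{\Delta_*}{D}\qquad\text{a.s.}
\end{equation}
\end{Theorem}

\begin{proof}
Fix $0<\kappa<\Delta_*$. We attach to the switches a martingale $N$, which grows sublinearly. We then show that the process weighted by $e^{N}$ dilutes Lebesgue measure at rate $\kappa$ while it stays outside a ball.

\emph{Step 1: a supersolution for the reversed dynamics.} For $a_{kl}\in C(\Sigma)$ put
\[
g_a(z,k)=\kappa+\tr c_k+\sum_l\bigl[\bar q_{lk}e^{a_{lk}}-\bar q_{kl}(1+a_{kl})\bigr].
\]
This is convex in $a=(a_{kl})$. By \eqref{ent},
\[
\inf_a\int g_a\,d\mu=\kappa+\mathcal C(\mu)-\cH(\mu)<0\qquad\text{for all }\mu\in\cM .
\]
By Lemma \ref{lem-sep} there are $a$ and $n\in\mathcal N$ with $g_a-n<0$ on $\Sigma\times\bS$. Let $\psi_k,\phi_k$ be the data of $n$ in \eqref{null}, and define
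\[
\alpha_{kl}=a_{kl}+\phi_l-\phi_k,\qquad b_{kl}=q_{kl}e^{\alpha_{kl}},\qquad w_k=e^{\phi_k}(1+\psi_k).
\]
The functions $\alpha_{kl}$ are bounded; their values at the origin play no role. The functions $w_k$ are smooth and lie between two positive constants.

Let $\widehat\LL_k$ be $\LL_k$ with the sign of its first-order part reversed. As in \eqref{corr}, $\widehat\LL_k\psi_k=-\cX_k\psi_k+o(1)$. Therefore
\[
\frac1{w_k}\Bigl(\widehat\LL_kw_k+\sum_lb_{lk}w_l\Bigr)+\kappa+\tr c_k-\sum_lq_{kl}(1+\alpha_{kl})=(g_a-n)(\cdot,k)+o(1).
\]
The left side is locally bounded, and it is negative outside some closed ball $K$. Put $\zeta_k=\sum_lq_{kl}(1+\alpha_{kl})+M\one_K$. If the constant $M>0$ is large enough, then
\begin{equation}\label{super}
\widehat\LL_kw_k+(\kappa+\tr c_k-\zeta_k)w_k+\sum_lb_{lk}w_l\le0\qquad\text{on }\R^{2d}.
\end{equation}

\emph{Step 2: dilution of Lebesgue measure.} Let
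\[
N_t=\sum_{s\le t:\ \La(s-)\ne\La(s)}\alpha_{\La(s-)\La(s)}(Z(s))-\int_0^t\sum_l(q_{\La(s)l}\,\alpha_{\La(s)l})(Z(s))\,ds ,
\]
and let $O_t$ be the occupation time of $K$. We claim that for every measurable $f\ge0$,
\begin{equation}\label{key}
\int_E\E_e\bigl[e^{N_t-MO_t}f(Z(t),\La(t))\bigr]\,de\le Ce^{-\kappa t}\int_Ef\,de .
\end{equation}

Let $Z^k$ be the diffusion with generator $\LL_k$. Let $\widehat Z^k$ be the one with generator $\widehat\LL_k$, killed if it explodes. Define
\begin{align*}
(S_tf)_k(z)&=\E_z\bigl[e^{-\int_0^t\zeta_k(Z^k(s))ds}f_k(Z^k(t))\bigr],\\
(\widehat S_tf)_k(z)&=\E_z\bigl[e^{t\tr c_k-\int_0^t\zeta_k(\widehat Z^k(s))ds}f_k(\widehat Z^k(t))\bigr],
\end{align*}
and write $\langle f,g\rangle=\int_Efg\,de$.

Fix a continuous path of $B$ and subtract $\sigma_kB$ from the velocity. The equation for $Z^k$ becomes an ordinary differential equation whose vector field is $C^1$ in space and has divergence $-\tr c_k$. Its time-$t$ map is thus a diffeomorphism between two open sets, with Jacobian $e^{-t\tr c_k}$. Read backwards from time $t$, its trajectories solve the equation for $\widehat Z^k$, driven by the Brownian motion $s\mapsto B(t-s)-B(t)$. Changing variables and taking expectations gives
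\begin{equation}\label{dual}
\langle g,S_tf\rangle=\langle\widehat S_tg,f\rangle,\qquad f,g\ge0 .
\end{equation}

Put $(\mathcal Bf)_k=\sum_lb_{kl}f_l$, with adjoint $(\mathcal B^*w)_k=\sum_lb_{lk}w_l$. It\^o's formula for $\widehat Z^k$, inequality \eqref{super} and Fatou's lemma give
\[
e^{\kappa t}\widehat S_tw+\int_0^te^{\kappa s}\widehat S_s\mathcal B^*w\,ds\le w .
\]
By \eqref{dual}, for all $f\ge0$,
\begin{equation}\label{one}
e^{\kappa t}\langle w,S_tf\rangle+\int_0^te^{\kappa s}\langle w,\mathcal BS_sf\rangle\,ds\le\langle w,f\rangle .
\end{equation}

Let $T^j_tf(e)$ be the expectation in \eqref{key}, restricted to paths with at most $j$ switches in $[0,t]$. A sojourn in regime $k$ carries the weight $\exp(-\int\zeta_k)$, which includes the probability of not switching. A switch from $k$ to $l$ carries the weight $b_{kl}$. Conditioning on the last switch, we get
\[
T^0_t=S_t,\qquad T^{j+1}_t=S_t+\int_0^tT^j_{t-s}\mathcal BS_s\,ds .
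\]
By induction, \eqref{one} yields $\langle w,T^j_tf\rangle\le e^{-\kappa t}\langle w,f\rangle$ for all $j$. Letting $j\to\infty$ proves \eqref{key}.

\emph{Step 3: transience.} The martingale $N$ has bounded jumps, occurring at a bounded rate. Hence $N_t/t\to0$ a.s., and $\exp(-\theta N_t-C\theta^2t)$ is a supermartingale for $0<\theta\le1$. Choose $\theta$ with $C\theta\le\kappa/2$. The maximal inequality then gives a constant $A$ such that the event
\[
G=\{N_t\ge-\kappa t/2-A\text{ for all }t\ge0\}
\]
has $\bP_e(G)\ge1/2$ for every $e$.

Take $f=\one_K$ in \eqref{key}, multiply by $e^{\kappa t/2}$ and integrate in $t$. This gives
\[
\int_E\E_e\int_0^\infty e^{N_t+\kappa t/2-MO_t}\,dO_t\;de<\infty .
\]
On $G\cap\{O_\infty=\infty\}$ the inner integral is at least $e^{-A}/M$. So $e\mapsto\bP_e(G,\ O_\infty=\infty)$ is integrable. Since $E$ has infinite measure, this function is smaller than $1/2$ at some $e$. For that $e$ we have $\bP_e(O_\infty<\infty)>0$, and Lemma \ref{lem-01} gives transience.

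\emph{Step 4: the growth rate.} Let $0<\beta<\kappa/D$ and $\varepsilon=(\kappa-D\beta)/2$. Apply \eqref{key} at time $j$ to the indicator of $\{\rho\le e^{\beta j}\}$, and sum over $j$:
\[
\int_E\E_e\sum_je^{\varepsilon j+N_j-MO_j}\one\{\rho(Z(j))\le e^{\beta j}\}\,de<\infty .
\]
Almost surely $N_j=o(j)$ and $O_\infty<\infty$. So for almost every $e$, only finitely many of the indicators are nonzero, $\bP_e$-a.s. Thus the lower limit in \eqref{growth} is at least $\beta$ for almost every initial state. It is so for every initial state, because $P_1(e,\cdot)\ll de$. Let $\beta\uparrow\kappa/D$ and $\kappa\uparrow\Delta_*$.
\end{proof}

\begin{Remark}
Theorem \ref{thm-trans} applies to any family of polynomials bounded below with largest degree greater than two. It does not require us to know which invariant measure a Hamiltonian flow selects. It is enough that the different flows cannot select nearly the same one.
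\end{Remark}

\section{Large deviations principle and classification}

We now assume that the switching does not die out at infinity.

\begin{Assumption}\label{ass-pers}
There is a strongly connected graph $\mathcal E$ on $\bS$ such that $\bar q_{kl}>0$ on $\Sigma$ for every edge $(k,l)\in\mathcal E$.
\end{Assumption}

We say that the leading terms are \emph{separated} if the $m$ equations $\ddot x=-\nabla U_k(x)$ have no common solution other than $x\equiv0$. This holds if $\nabla(U_k-U_l)$ vanishes only at the origin for some pair $k,l$. That condition is open and dense among families of positive definite forms of degree $p$.

\begin{Lemma}\label{lem-pos}
Let the $U_k$ be coercive and separated, and let $(\bar q_{kl})$ be constant and irreducible. Then $\min_{\cM}\cH>0$.
\end{Lemma}

\begin{proof}
By \eqref{bal}, $\mu_k=\varpi_k\nu_k$, where $\varpi$ is the stationary law of $(\bar q_{kl})$ and $\nu_k$ is a $k$-invariant probability measure. The terms $\log(\varpi_k/\varpi_l)$ in \eqref{ent} cancel by stationarity. Hence
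\[
\cH(\mu)=\sum_{k\ne l}\varpi_k\bar q_{kl}\int\log\frac{d\nu_k}{d\nu_l}\,d\nu_k\ge0 .
\]
The minimum is attained, by compactness and lower semicontinuity. If it were zero, all $\nu_k$ would equal one measure $\nu$. By Lemma \ref{lem-inv}(iii), all the gradients $\nabla U_k$ would agree on the support of $\nu$. By Lemma \ref{lem-inv}(i), the projection of this support onto $\{h_1=1\}$ contains a full orbit of $\cX_1$. This orbit is a common nonzero solution, a contradiction.
\end{proof}

We shall also change the rates. Let $\widetilde\bP$ be the law of the system with bounded rates $\tilde q_{kl}$ and the same initial law as $\bP$. Suppose that
\[
\sum_l\Bigl(\tilde q_{kl}\log\frac{\tilde q_{kl}}{q_{kl}}-\tilde q_{kl}+q_{kl}\Bigr)\le b\qquad\text{on }E .
\]
By Girsanov's theorem for point processes, the relative entropy of $\widetilde\bP$ with respect to $\bP$ on $\mathcal F_t$ is at most $bt$. The entropy inequality gives $\log\bP(G)\ge-(bt+\log2)/\widetilde\bP(G)$ for $G\in\mathcal F_t$. Consequently, for $G_t\in\mathcal F_t$,
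\begin{equation}\label{tilt}
\widetilde\bP(G_t)\to1\quad\Longrightarrow\quad\liminf_{t\to\infty}\frac1t\log\bP(G_t)\ge-b .
\end{equation}

\begin{Theorem}\label{thm-class}
Let Assumption \ref{ass-pers} hold, and replace the damping matrices by $\gamma c_k$ with $\gamma>0$.
\begin{itemize}
\item[(a)] Suppose that $U_1=\dots=U_m$ is coercive. Then for every $\gamma$ the system is exponentially ergodic and satisfies the LDP.
\item[(b)] Suppose that all $U_k$ are coercive. Then the system is exponentially ergodic for all large $\gamma$. If they are also separated, the following hold.
\begin{itemize}
\item[(b.1)] If the $\bar q_{kl}$ are constant, the system is transient for all small $\gamma$.
\item[(b.2)] For every $\gamma$ and every initial state, the LDP fails.
\item[(b.3)] For every $\gamma$, an invariant probability measure $\pi$ satisfies $\pi(\rho\ge R)\ge R^{-A}$ for some $A<\infty$ and all large $R$.
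\end{itemize}
\item[(c)] Suppose that one $U_k$ is coercive and another is zero. Then for every $\gamma$ the system is transient, and $j^{-1}\log\rho(Z(j))\to\infty$ a.s.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Let $G_k=H_k+\varepsilon\,x\cdot y+C_0$. Since $x\cdot y=o(\rho^p)$, we can choose $C_0$ so that $G_k\ge1$. Also $G_l/G_k\to1$ at infinity. We compute
\[
\LL_kG_k=-\gamma\,y\cdot c_ky+\varepsilon|y|^2-\varepsilon pU_k+o(\rho^p).
\]
For small $\varepsilon$ there is thus $\kappa>0$ with $\LL_kG_k\le-2\kappa G_k$ outside a compact set. As $|\nabla_yG|/G=o(1)$, it follows that for each integer $j\ge1$,
\[
\A G^j\le-\kappa jG^j+C_j\qquad\text{for some }C_j\ge0 .
\]
The case $j=1$ gives exponential ergodicity. Now let
\[
\Psi=1+\sum_{j\ge1}\epsilon_jG^j,\qquad \epsilon_j=\frac1{j!\,(1+C_j)} .
\]
Then $\A\Psi\le-\kappa\sum_jj\epsilon_jG^j+C$. All the $\epsilon_j$ are positive, so $\A\Psi/\Psi\to-\infty$. Lemma \ref{lem-XZW}(ii) gives the LDP.

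(b) By \eqref{virial} there is $\kappa>0$ such that $\lambda(\mu)\le C-\kappa\gamma$ on $\cM$. So Theorem \ref{thm-erg} applies for large $\gamma$. Statement (b.1) follows from Lemma \ref{lem-pos} and Theorem \ref{thm-trans}, since $\mathcal C(\mu)\le C\gamma$.

For (b.2) and (b.3), fix $\gamma$. Choose a ball outside which $q_{kl}$ is bounded away from zero for all $(k,l)\in\mathcal E$. Put $\tilde q=q$ inside this ball, and $\tilde q_{kl}=r\one_{\mathcal E}(k,l)$ outside it. The new system satisfies Assumption \ref{ass}. By Lemma \ref{lem-pos}, its value of $\min\cH$ is a positive multiple of $r$. Fix $r$ so large that Theorem \ref{thm-trans} applies to it. Then \eqref{tilt} holds with some $b<\infty$.

The set $F_R=\{\nu:\nu(\rho<R)\le1/2\}$ of probability measures on $E$ is weakly closed. By transience, $\widetilde\bP_e(L_t\in F_R)\to1$. Hence
\[
\liminf_{t\to\infty}\frac1t\log\bP_e(L_t\in F_R)\ge-b\qquad\text{for every }R .
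\]
Suppose the LDP held with rate function $J$. The compact set $\{J\le b+1\}$ is tight, so it misses $F_R$ for large $R$. The upper bound of the LDP then contradicts the last display. This proves (b.2).

Next start both processes from $\pi$. By \eqref{growth} there is $\beta>0$ with $\widetilde\bP(\rho(Z(j))\ge e^{\beta j})\to1$. By \eqref{tilt} and stationarity, $\pi(\rho\ge e^{\beta j})\ge e^{-(b+1)j}$ for large $j$. This proves (b.3).

(c) Suppose that some $\mu\in\cM$ has $\cH(\mu)<\infty$. Then $\mu_k\ll\mu_l$ for every $(k,l)\in\mathcal E$. By strong connectivity the $\mu_k$ are all equivalent, and in particular nonzero. By Lemma \ref{lem-inv}(i) and (ii), one of them gives no mass to $\{y=0\}$ and another is carried by this set. This is impossible. So $\Delta_*=\infty$, and Theorem \ref{thm-trans} applies.
\end{proof}

\begin{Corollary}\label{cor-iff}
Let Assumption \ref{ass-pers} hold. Suppose that each $U_k$ is coercive or zero, and that not all are zero.
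\begin{itemize}
\item[(i)] Some choice of the damping matrices makes the system exponentially ergodic if and only if all $U_k$ are coercive.
\item[(ii)] Suppose that $d=1$, or that all $U_k$ are multiples of one function. Then the LDP holds if and only if $U_1=\dots=U_m$.
\end{itemize}
\end{Corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm-class}(b) and (c). For (ii), note that a transient system does not satisfy the LDP, because $\bP_e(L_t\in F_R)\to1$ for every $R$. It remains to check that coercive $U_k$ which are not all equal are separated. For multiples of one function, $\nabla(U_k-U_l)$ vanishes only at the origin whenever $U_k\ne U_l$. For $d=1$, a nonzero solution visits both half-lines. By homogeneity, a common solution would force all the $U_k$ to be equal.
\end{proof}

\begin{Remark}\label{rem-count}
Statements (b.2) and (b.3) extend to the countable state spaces of \cite{XZW}, under Assumptions 2.2 and 6.1 of that paper. It suffices that some finite set of regimes satisfies the hypotheses of (b), including separation. The process enters this set with positive probability. Setting the rates that leave it to zero adds only a constant to $b$, so the proof is unchanged.
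\end{Remark}

\section{Exact thresholds and examples}

\subsection{One degree of freedom}

Let $d=1$, let all $U_k$ be coercive, and let Assumption \ref{ass-pers} hold. The curve $\{h_k=1\}$ is a single periodic orbit. So there is exactly one $k$-invariant probability measure $\nu_k$, namely the projection onto $\Sigma$ of the Gibbs measure proportional to $e^{-h_k}dz$. Let $\varpi$ be the stationary law of the chain with rates $\int\bar q_{kl}\,d\nu_k$. Then $\cM$ consists of the single element $\mu^\circ=(\varpi_k\nu_k)$. Define
\begin{equation}\label{Delta}
\Delta=\frac{p+2}{2p}\sum_{k\ne l}\varpi_k\int\bar q_{kl}\log\frac{h_l}{h_k}\,d\nu_k-\sum_k\varpi_kc_k .
\end{equation}

\begin{Theorem}\label{thm-1d}
In this setting $\Delta=\cH(\mu^\circ)-\mathcal C(\mu^\circ)$. The system is exponentially ergodic if and only if $\Delta<0$. It is transient if $\Delta>0$.
\end{Theorem}

\begin{proof}
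In the polar coordinates $z=\delta_r\theta$ we have $dz=r^{D-1}dr\,\omega(d\theta)$ for a finite measure $\omega$ on $\Sigma$. Hence $\nu_k$ is proportional to $h_k^{-D/p}\omega$, where $D/p=(p+2)/(2p)$. It follows that
\[
\log\frac{d\mu^\circ_k}{d\mu^\circ_l}=\frac Dp\log\frac{h_l}{h_k}+\beta_k-\beta_l
\]
for some constants $\beta_k$. These constants cancel in \eqref{ent}, by \eqref{bal}. Using \eqref{virial} as well, we obtain
\[
\Delta=\cH(\mu^\circ)-\mathcal C(\mu^\circ)=\frac Dp\,\lambda(\mu^\circ).
\]
Theorems \ref{thm-erg} and \ref{thm-trans} now settle the cases $\Delta<0$ and $\Delta>0$.

Let $\Delta=0$, and suppose that $\pi$ is an invariant probability measure. Multiply all the rates by $1+\varepsilon$. This leaves $\mu^\circ$ unchanged and turns $\Delta$ into $\varepsilon\,\mathcal C(\mu^\circ)>0$. Moreover \eqref{tilt} holds with $b=C\varepsilon^2$. As in the proof of (b.3), we get $\pi(\rho\ge R)\ge R^{-C\varepsilon}$ for all large $R$, with $C$ independent of $\varepsilon$.

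We compare this tail with that of $P_t(e,\cdot)$, as in \cite{Hai}. Since $\A H\le CH$, there is $A>0$ such that $\bP_e(\rho(Z(t))\ge e^{At})\le C_e\,e^{-t}$. For large $t$, the total variation distance between $P_t(e,\cdot)$ and $\pi$ is therefore at least
\[
e^{-C\varepsilon At}-C_e\,e^{-t}.
\]
As $\varepsilon$ is arbitrary, the convergence is not exponential.
\end{proof}

In this setting Proposition \ref{prop-mom} applies to every $s>0$. So whenever $\chi(s)\ne0$, its sign decides whether the stationary energy has a finite moment of order $s$.

\subsection{Central potentials}

Suppose that $d=1$ and $U_k=v_k|x|^p$. Under the Gibbs measure, $U_k$ and $y^2/2$ are independent Gamma variables with shape parameters $1/p$ and $1/2$. So $U_k/h_k$ has the law of $u\sim\mathrm{Beta}(1/p,1/2)$. For constant $\bar q_{kl}$ and $c_k=\gamma_k$, formula \eqref{Delta} becomes
\begin{equation}\label{Delta1}
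\Delta_1=\frac{p+2}{2p}\sum_{k\ne l}\varpi_k\bar q_{kl}\,\E\log\Bigl(1+\Bigl(\frac{v_l}{v_k}-1\Bigr)u\Bigr)-\sum_k\varpi_k\gamma_k .
\end{equation}
The same number governs every dimension. The reason is that a switch between central potentials does not change the angular momentum.

\begin{Theorem}\label{thm-radial}
Let $d\ge1$. Suppose that each $V_k$ is radial, that $U_k=v_k|x|^p$ with $v_k>0$, that $c_k=\gamma_kI$, and that $(\bar q_{kl})$ is constant and irreducible. Then the system is exponentially ergodic if $\Delta_1<0$, and transient if $\Delta_1>0$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm-1d} we may assume $d\ge2$. Let $\ell=|x|^2|y|^2-(x\cdot y)^2$ be the squared angular momentum. It has degree $p+2$. Every orbit in $\{\ell=0\}$ is a one-dimensional oscillation. Hence
\[
\lambda(\mu)=\frac{2p}{p+2}\Delta_1\qquad\text{for each $\mu\in\cM$ carried by }\Gamma=(\Sigma\cap\{\ell=0\})\times\bS .
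\]
Use the upper sign below if $\Delta_1<0$, and the lower sign if $\Delta_1>0$. Lemma \ref{lem-sep} gives $n$ with $\pm g_0+n<0$ on $\Gamma$, and hence on a neighborhood of $\Gamma$. By \eqref{small} there are $\varepsilon,\kappa>0$ such that, for each small $s>0$ and all large $R$,
\begin{equation}\label{cone}
\A\Psi^{\pm s}\le-\kappa s\,\Psi^{\pm s}\qquad\text{on }\mathcal R=\{\ell\le\varepsilon\rho^{p+2},\ \rho\ge R\}.
\end{equation}

Fix such an $s<1$. Put $\theta=ps/(p+2)$ and $J_k=(\ell+H_k)^\theta$. Then $J\le CH^s$ everywhere, and $J\ge C^{-1}H^s$ where $\ell\ge\varepsilon\rho^{p+2}$. Since $V_k$ is radial, $\LL_k\ell=-2\gamma_k\ell+O(|x|^2)$. By the concavity of $t\mapsto t^\theta$,
\begin{equation}\label{J}
\LL_kJ_k\le-2\theta\gamma_kJ_k+CH_k^\theta,\qquad |J_l-J_k|\le CH_k^\theta,\qquad |\nabla_yJ_k|\le CJ_k .
\end{equation}
Note that $\theta<s$, so $H^\theta=o(H^s)$.

Suppose $\Delta_1<0$, and put $\Psi=\Psi^{+s}+AJ$. On $\mathcal R$ we use \eqref{cone}. Where $\ell\ge\varepsilon\rho^{p+2}$, the first bound in \eqref{J} absorbs the term $\A\Psi^{+s}\le CH^s$, provided $A$ is large. Thus $\A\Psi\le-\kappa'\Psi+C$ for some $\kappa'>0$, and Lemma \ref{lem-XZW}(i) applies.

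Suppose $\Delta_1>0$. Choose $0<s'<s-\theta$ and put $\Psi=\Psi^{-s}J+\Psi^{-s'}$. We have $|\nabla_y\Psi^{-s}|=o(\Psi^{-s})$. So \eqref{cone} and \eqref{J} give, on $\mathcal R$,
\[
\A\Psi\le(-\kappa s+o(1))\Psi^{-s}J+CH^{\theta-s}-\kappa s'\,\Psi^{-s'} .
\]
This is nonpositive if $R$ is large. On the boundary of $\mathcal R$, $\Psi$ is bounded below by a positive constant. Along $\{\ell=0\}$ it tends to zero at infinity. By optional stopping, the process started far out on $\{\ell=0\}$ stays in $\mathcal R$ forever with positive probability. Lemma \ref{lem-01} gives transience.
\end{proof}

\subsection{Examples}

\begin{Example}[Duffing oscillator]
In any dimension let $m=2$, $q_{12}=q_{21}=q>0$, $c_k=\gamma I$ and $V_k=v_k|x|^4+\beta_k|x|^2$ with $v_k>0$. Put $v=v_2/v_1$. By \eqref{Delta1} the critical damping is
\[
\gamma_c=\frac{3q}{8}\,\E\log\Bigl(1+\frac{(v-1)^2}{v}\,u(1-u)\Bigr),\qquad u\sim\mathrm{Beta}\bigl(\tfrac14,\tfrac12\bigr).
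\]
The system is exponentially ergodic for $\gamma>\gamma_c$ and transient for $\gamma<\gamma_c$. It satisfies the LDP exactly when $v=1$.

If $v\ne1$, then $\gamma_c$ is a positive multiple of $q$. So sufficiently fast switching always makes the system transient. In contrast, the averaged equation, with potential $(V_1+V_2)/2$, is exponentially ergodic and satisfies the LDP. If instead $v_2=0$ and $\beta_2\ge0$, the system is transient for all $\gamma$ and $q$.
\end{Example}

\begin{Example}[Proportional potentials]
Let $U_k=v_kU$ with $v_k>0$ and an arbitrary coercive $U$ on $\R^d$. Let $c_k=\gamma_kI$, and let $(\bar q_{kl})$ be constant and irreducible. By \eqref{virial}, the matrix $M(1)$ does not depend on the invariant measures:
\[
M_{kl}(1)=\bar q_{kl}\,\frac{p+2v_l/v_k}{p+2},\qquad M_{kk}(1)=-\sum_l\bar q_{kl}-\frac{2p}{p+2}\gamma_k .
\]
If its Perron eigenvalue is negative, the system is $H$-exponentially ergodic. If it is positive, there is no stationary state of finite mean energy. For these systems, this locates the exact threshold for the energy-weighted ergodicity obtained in \cite[Theorem 6.5]{XZW}, in every dimension.
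\end{Example}

\begin{Example}[State-dependent rates]
Let $d=1$, $m=2$ and $U_k=v_kx^4$ with $v_k>0$. In \cite[Example 6.8]{XZW} the limiting rates are $\bar q_{12}=2$ and $\bar q_{21}=0$, and exponential ergodicity is obtained for $1\le v_2<\frac{11}8v_1$. With these rates \eqref{bal} forces $\mu_1=0$, so $\lambda(\mu)=-\frac43c_2$. For constant noise coefficients, Theorem \ref{thm-erg} therefore removes the restriction on $v_1$ and $v_2$.

Now let $v_1<v_2$ and $\bar q_{21}=1$. Choose $\bar q_{12}>0$ so that almost all the mass of $\bar q_{12}\nu_1$ lies very near $\{x=0\}$. A switch from $1$ to $2$ then does almost no work, while a switch from $2$ to $1$ lowers the energy. So the first sum in \eqref{Delta} is negative, and the system is exponentially ergodic for every positive damping. This shows that the hypothesis of constant limiting rates cannot be dropped from Theorem \ref{thm-class}(b.1). The LDP still fails, by (b.2).
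\end{Example}

\end{document}
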